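# Scalable preparation of $U(1)$ quantum spin liquids with two global controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum spin liquids with an emergent $U(1)$ gauge field superpose exponentially many locally constrained configurations. A recent experiment created regions of such a liquid, about 100 lattice sites in size, by sweeping the mass in a monomer-dimer model. Slowing the sweep eventually degrades the state, and it has been unclear whether the same controls can reach larger scales. Here, we prove that within this model they can prepare the Rokhsar-Kivelson state at any size and with fidelity arbitrarily close to one. An operator identity shows that a weak modulation of the coupling generates, at leading order, an exact parent Hamiltonian for a family of states connecting the initial product state to the spin liquid. On periodic square, honeycomb, cubic and diamond lattices with $N$ vertices, preparation takes time $N^{2+o(1)}$ and needs no local addressing, ancillas or measurements. On hypercubic lattices, spin liquid regions of side $\ell$ take a time polynomial in $\ell$ and independent of $N$, and every uniform drive needs a time at least linear in $\ell$.

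---

The Rokhsar-Kivelson (RK) state is the superposition of all dimer coverings of a lattice with equal amplitudes and phases [1]. On the square lattice it is the prototype of a $U(1)$ quantum spin liquid (QSL). It is difficult to reach in equilibrium, because two-dimensional $U(1)$ gauge theories generically confine [2]. Quantum simulators have therefore used semi-adiabatic sweeps, which remove monomers faster than the dimers can order [3–5].

Karch *et al.* applied this method to a monomer-dimer model of ultracold atoms and found evidence for coherent regions of 25–28 vertices, or about 100 optical lattice sites [6]. Geim *et al.* prepared a related state in a Rydberg array [7]. Such sweeps are a compromise: fast ones leave monomers, and slow ones favour crystalline coverings. Numerically optimised counterdiabatic pulses shorten the preparation on small clusters [8], but carry no guarantee at large size. Ref. [6] asks whether better protocols can raise the overlap with the RK state, and which other states can be prepared.

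Rigorous routes exist when more control is available. A universal quantum computer can prepare superpositions of bipartite dimer coverings by following parent Hamiltonians of Markov chains [9]. Analogue versions have been proposed for Rydberg atoms [10, 11], and van der Waals tails approximately supply such a Hamiltonian in a chain [12]. These parent Hamiltonians contain interactions that the model of Ref. [6] lacks. Global periodic drives are known to generate hopping and interactions in blockaded systems [7, 13].

In this work, we show that on every regular lattice the terms generated at second order in the coupling are exactly those a parent Hamiltonian needs. This yields, to our knowledge, the first proof that the two uniform controls of Ref. [6] suffice to prepare the RK state. The preparation takes polynomial time, also in three dimensions. All results are analytical, and the proofs are completed in the Supplementary Information (SI).

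## Model and controls

Consider a lattice of $N$ vertices, each with $q$ neighbours. A configuration $M$ is a set of links (*dimers*), no two of which touch. Uncovered vertices are *monomers*, so Gauss's law holds by construction. The operator $\hat\sigma_e^+=(\hat\sigma_e^-)^\dagger$ converts two monomers at the ends of link $e$ into a dimer, and gives zero if either end is covered. We write
$$\hat K^\pm=\sum_e\hat\sigma_e^\pm,\qquad \hat K=\hat K^++\hat K^-.$$
The numbers of dimers and monomers are $\hat n$ and $\hat N_m=N-2\hat n$. The effective Hamiltonian of Ref. [6] is
$$\hat H(t)=J(t)\hat K+m(t)\hat N_m, \tag{1}$$
where $J$ is the coupling called $J_{\rm eff}$ there.

A *drive* is a pair of piecewise continuous functions with $0\le J(t)\le1$ and $|m(t)|\le1$, in units of the largest available coupling and with $\hbar=1$. The initial state is the all-monomer state $|0\rangle$. Positive constants $c,C$ may depend on $q$, the dimension $d$ and the exponent $\gamma$ below, but not on sizes or errors.

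## An exactly solvable driven Hamiltonian

For a monomer fugacity $x>0$, define
$$|\psi_x\rangle=\frac1{\sqrt{Z(x)}}\sum_Mx^{N_m(M)/2}|M\rangle,\qquad Z(x)=\sum_Mx^{N_m(M)}.$$
This state tends to $|0\rangle$ as $x\to\infty$. If dimer coverings exist, it tends to $|\Psi_{\rm RK}\rangle$ as $x\to0$. On a torus, $|\Psi_{\rm RK}\rangle$ includes all winding sectors.

**Result 1.** *On every $q$-regular lattice, the operator*
$$\hat H_x=[\hat K^-,\hat K^+]-3x\hat K+(3x^2+1-2q)\,\hat n+qN \tag{2}$$
*is non-negative, and $|\psi_x\rangle$ is its unique zero-energy state.*

*Proof.* Let $\hat F_e=\hat\sigma_e^-\hat\sigma_e^+$ project onto two monomers at the ends of $e$, and put $\hat F=\sum_e\hat F_e$. Operators on disjoint links commute. For distinct touching links, $\hat\sigma_e^-\hat\sigma_f^+=0$, while $\hat\sigma_f^+\hat\sigma_e^-$ slides a dimer from $e$ to $f$. With $\hat S$ the sum of all slides,
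$$[\hat K^-,\hat K^+]=\hat F-\hat n-\hat S.$$

A configuration allows one slide for each pair of a monomer and a covered neighbour. There are $qN_m-2F$ such pairs. Hence $\hat L=q\hat N_m-2\hat F-\hat S$ is the Laplacian of the graph of slides, and $\hat L\ge0$. Substitution into Eq. (2) gives
$$\hat H_x=\hat L+3\sum_e(\hat F_e-x\hat\sigma_e^-)^\dagger(\hat F_e-x\hat\sigma_e^-). \tag{3}$$

The sum annihilates a state exactly when removing any dimer multiplies the amplitude by $x$. This singles out $|\psi_x\rangle$. Slides preserve $N_m$, so $\hat L|\psi_x\rangle=0$ as well. ∎

Equation (3) is a quantum form of the Jerrum-Sinclair Markov chain [14]. The new point is Eq. (2): for this ratio of rates, the only term missing from Eq. (1) is a single commutator. That commutator is the second-order energy shift produced by a static coupling at large positive mass.

To realise it, put $x=\cot\theta$ and $\hat h_\theta=\sin^2\!\theta\,\hat H_x$, whose coefficients are bounded. For $0<u\le1/6$ and a frequency $\omega\le1$, apply
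$$\begin{aligned}J(t)&=u\omega\sin\theta\,\big(1-6u\cos\theta\cos\omega t\big),\\ 2m&=\omega-u^2\omega\big[3\cos^2\theta-(2q-1)\sin^2\theta\big].\end{aligned} \tag{4}$$
One period equals $\exp(-2\pi iu^2\hat h_\theta)$, up to a phase and an error of norm at most $CNu^3$ (SI, Sec. I). The mass stays positive throughout, and the coupling is weakly modulated near the pair-conversion resonance.

The resulting Hamiltonian has no preference between dimer coverings. Terms that would order the dimers are of higher order in $u$, so they can be suppressed while $\theta$ is varied as slowly as needed. This removes the compromise that limits a mass sweep.

## Preparation of the full RK state

We call a lattice *transitive* if its symmetries map any vertex to any other.

**Result 2.** *Let the lattice be bipartite and transitive. For all $\varepsilon\in(0,1)$ and $\gamma>0$, there is a drive of duration*
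$$T\le C\,(N^2/\varepsilon^3)^{1+\gamma} \tag{5}$$
*such that $|\langle\Psi_{\rm RK}|\psi(T)\rangle|^2\ge1-\varepsilon$. On any connected transitive lattice with a dimer covering, the same holds with $N^4$ in place of $N^2$.*

Here $\varepsilon$ is the infidelity of the entire many-body state. The first case covers the square and honeycomb models of Refs. [6, 7] with periodic boundaries. It also covers the cubic and diamond lattices, whose dimer ensembles are expected to be Coulomb liquids [15]. The second case includes the triangular and kagome lattices.

The protocol lowers $x$ in small steps and evolves under $\hat h_\theta$ for a random time at each step, following the idea of Boixo, Knill and Somma [16]. The steps and the distribution of times are explicit, and the mean infidelity is at most $\varepsilon$. Some draw therefore attains $\varepsilon$, and at least half of all draws attain $2\varepsilon$.

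The analysis needs no spectral gap. A change in $x$ excites only the vector $|\phi_x\rangle=(\hat n-\langle\hat n\rangle)|\psi_x\rangle$ at first order, and we prove (SI, Sec. II) that
$$\langle\phi_x|\hat H_x^{-1}|\phi_x\rangle\le\langle\hat N_m\rangle/x^2 . \tag{6}$$
This leads to a nearly quadratic evolution time under $\hat h_\theta$ (SI, Sec. III).

To obtain Eq. (5), we realise $\hat h_\theta$ by higher-order sequences of $J$ and $m$ pulses. The plain sinusoid (4) also prepares the RK state in polynomial time, with a larger exponent.

## Size of the QSL regions

In a very large sample, one instead asks how long it takes to create QSL regions of a given size. Take a box $\mathcal B$ of $\ell^d$ vertices in the hypercubic lattice, with $d,\ell\ge2$. For each occupation $b$ of the links crossing its boundary, let $|{\rm RK}_b\rangle$ be the equal superposition of all interior configurations that complete $b$ to a covering of $\mathcal B$. Define the projector
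$$\hat\Pi_{\mathcal B}=\sum_b|b\rangle\langle b|\otimes|{\rm RK}_b\rangle\langle{\rm RK}_b|,$$
omitting those $b$ with no completion. It tests for the absence of monomers and for equal amplitudes and phases inside the box.

**Result 3.** *For all $\ell$, $\varepsilon\in(0,1)$ and $\gamma>0$, there are a drive of duration $T$ and a length $L_0$, with*
$$T,\ L_0\le C\,(\ell^d/\varepsilon)^{5(d+2)+\gamma}, \tag{7}$$
*such that $\langle\hat\Pi_{\mathcal B}\rangle\ge1-\varepsilon$ for every box of side $\ell$, on every torus of side at least $L_0$. The same holds in an open sample for boxes at distance at least $L_0$ from the edge.*

*Conversely, for large $\ell$, any drive that achieves $\langle\hat\Pi_{\mathcal B}\rangle\ge1-2^{-d-1}$ on a torus of side at least $2\ell$ has $T\ge c\ell$.*

The drive implements a smooth ramp of $\theta$ that stops at a small monomer density (SI, Sec. IV). On the square lattice, the state inside the box converges to the infinite-plane RK state as $\varepsilon\to0$. Frozen coverings, which would also pass the test $\hat\Pi_{\mathcal B}$, are thereby excluded.

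## Round-trip measurement of the fidelity

Ref. [6] uses the return to $|0\rangle$ under a reversed ramp as a proxy for coherence. With a drive from Result 2, this becomes a quantitative measurement.

Because $\hat K$ and $\hat N_m$ are real, playing a drive $\hat U$ backwards implements its transpose $\hat U^{\mathsf T}$. An arbitrary state $\hat\varrho$ then returns to $|0\rangle$ with probability $p=\langle\psi(T)^*|\hat\varrho|\psi(T)^*\rangle$. The RK state is real, so the complex conjugate $\psi(T)^*$ also has fidelity at least $1-\varepsilon$ with it. Hence
$$\big|\,p-\langle\Psi_{\rm RK}|\hat\varrho|\Psi_{\rm RK}\rangle\big|\le\sqrt\varepsilon\qquad\text{for every }\hat\varrho. \tag{8}$$
An incoherent mixture of coverings gives $p\le\sqrt\varepsilon+1/Z(0)$.

## Discussion and outlook

We have shown that the finite size of dynamically prepared QSL regions is not intrinsic to the monomer-dimer model with uniform controls. The overlap with the RK state can be brought arbitrarily close to one, and the same controls prepare its three-dimensional and non-bipartite counterparts.

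The results concern the ideal model (1). They do not include decoherence, vacancies in the initial state, or corrections from the underlying Bose-Hubbard Hamiltonian. Our time bounds far exceed present coherence times, so they do not establish an advantage at the ramp durations of Ref. [6]. The upper and lower bounds are also far apart, and the optimal exponents remain open. Equation (4) requires only a modulation of the coupling and a matched detuning, which makes it a concrete starting point for an experimental test.

## References

1. D. S. Rokhsar and S. A. Kivelson, Phys. Rev. Lett. **61**, 2376 (1988).
2. A. M. Polyakov, Nucl. Phys. B **120**, 429 (1977).
3. G. Semeghini *et al.*, Science **374**, 1242 (2021).
4. G. Giudici, M. D. Lukin and H. Pichler, Phys. Rev. Lett. **129**, 090401 (2022).
5. R. Sahay, A. Vishwanath and R. Verresen, arXiv:2211.01381.
6. S. Karch *et al.*, arXiv:2604.24744.
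7. A. A. Geim *et al.*, arXiv:2602.18555.
8. N. O. Gjonbalaj, R. Sahay and S. F. Yelin, Phys. Rev. Lett. **137**, 090802 (2026).
9. D. Aharonov and A. Ta-Shma, Proc. 35th STOC, 20 (2003).
10. D. S. Wild *et al.*, Phys. Rev. Lett. **127**, 100504 (2021).
11. *Quantum approximation of the hardcore partition function with Rydberg atoms*, arXiv:2612.12097.
12. I. Lesanovsky, Phys. Rev. Lett. **106**, 025301 (2011).
13. N. U. Köylüoğlu, N. Maskara, J. Feldmeier and M. D. Lukin, arXiv:2408.02741.
14. M. Jerrum and A. Sinclair, SIAM J. Comput. **18**, 1149 (1989).
15. D. A. Huse, W. Krauth, R. Moessner and S. L. Sondhi, Phys. Rev. Lett. **91**, 167004 (2003).
16. S. Boixo, E. Knill and R. D. Somma, Quantum Inf. Comput. **9**, 833 (2009).

---

# Supplementary Information

We omit hats on operators. For locality estimates, each link is a qubit, and $\sigma_e^\pm$ includes the projectors onto empty neighbouring links. All operators below preserve the space of allowed configurations. Spectral statements refer to that space.

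## I. Pulse sequences

### A. Errors are extensive

Call an operator *local* if it is a sum of terms of bounded norm and range, with boundedly many acting on each link. A nested commutator of a fixed number of local operators has norm at most $CN$. The following estimate is of the kind used for Trotter errors [S1].

**Lemma 1.** *Let $V(u)$ be the evolution over a bounded time under $G(t)=uG^{(1)}(t)+u^2G^{(2)}(t)$, with $G^{(1)},G^{(2)}$ local. If $V(u)=1+O(u^r)$ on the given lattice, then $\|V(u)-1\|\le C_rNu^r$ for $0\le u\le1$.*

*Proof.* With $V_t$ the evolution up to time $t$,
$$iV^\dagger\partial_uV=\int V_t^\dagger\,\partial_uG(t)\,V_t\,dt.$$
Apply $V_t^\dagger OV_t=O+i\int_0^tV_s^\dagger[G(s),O]V_s\,ds$ a total of $r-1$ times. This gives a polynomial in $u$ with coefficients of norm at most $C_rN$, plus a remainder of norm at most $C_rNu^{r-1}$. The left side is $O(u^{r-1})$, so all coefficients of lower degree vanish. Integration over $u$ proves the claim. ∎

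### B. The sinusoidal drive

Set $\omega=1$ in Eq. (4) and pass to the interaction picture of $-n$. This frame change is the identity at $t=2\pi$. Up to a constant,
$$H_I(t)=J(t)\,(e^{-it}K^++e^{it}K^-)+u^2b\,n,\qquad b=3\cos^2\theta-(2q-1)\sin^2\theta.$$
The first Magnus term is $-2\pi iu^2(-3\sin\theta\cos\theta\,K+bn)$. To order $u^2$, the second is
$$-\frac{u^2\sin^2\theta}2\int_0^{2\pi}\!dt\int_0^t\!dt'\;2i\sin(t-t')\,[K^-,K^+]=-2\pi iu^2\sin^2\theta\,[K^-,K^+].$$
Their sum is $-2\pi iu^2h_\theta$, up to a constant. Apply Lemma 1 to one period followed by the inverse target evolution. It bounds the error by $CNu^3$.

### C. Sequences of higher order

**Lemma 2.** *Let $h(t)$ be a real linear combination of $[K^-,K^+]$, $K$ and $n$ with bounded, piecewise continuous coefficients, acting for a time at most $T_{\rm eff}$, where $T_{\rm eff}\ge1$. For every integer $k\ge1$ and $\delta\in(0,1)$, a drive of duration at most*
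$$C_kT_{\rm eff}\,(NT_{\rm eff}/\delta)^{1/k}$$
*reproduces its evolution operator within $\delta$, up to a phase.*

*Proof.* We use the standard method of commutator product formulas [S2]. Let $K_y=i(K^+-K^-)$ and
$$G_1=-iuK,\quad G_2=-iuK_y,\quad G_3=-iu^2K,\quad G_4=-iu^2n.$$
A mass pulse at $J=0$ implements $e^{i\varphi n}$, and conjugation by it turns $K$ into $\pm K$ or $\pm K_y$. Thus each $e^{zG_i}$ with bounded real $z$ is a drive of bounded duration. Moreover, $-iu^2[K^-,K^+]=\frac12[G_1,G_2]$.

Let $U$ be the target evolution over a step of length at most $u^2$. Treat the $G_i$ as free symbols, weighted by their power of $u$. Suppose $P_r$ is a product of boundedly many such pulses, and $\log(UP_r^{-1})$ has no terms of weight below $r$. This holds for $P_1=1$.

By the Magnus and Baker-Campbell-Hausdorff formulas, the terms of weight $r$ are nested commutators of the $G_i$ with bounded real coefficients. Each is the leading term of an iterated group commutator of pulses, with its coefficient absorbed into one of the generators. Multiplying $P_r$ on the left by these group commutators gives $P_{r+1}$.

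Stop at $r=2k+2$. By Lemma 1, the total error of all steps is at most $C_kNT_{\rm eff}u^{2k}$. Choose $u$ to make this equal to $\delta$. There are $\lceil T_{\rm eff}/u^2\rceil$ steps, each of bounded duration. ∎

## II. Monomer statistics

In this section the lattice is transitive and has a dimer covering. Let $\pi(M)=|\psi_x(M)|^2$, let $\rho$ be the monomer density, and put $\nu=N\rho/2$. Let $R$ be the number of two-monomer configurations divided by the number of coverings.

For two independent samples $X,Y$ of $\pi$, the symmetric difference $X\oplus Y$ consists of disjoint alternating paths and cycles. *Swapping* a component $\Gamma$ replaces $(X,Y)$ by $(X\oplus\Gamma,Y\oplus\Gamma)$. It preserves $\pi(X)\pi(Y)$.

### A. Density and fluctuations

The Heilmann-Lieb theorem [S3] gives $Z(x)=\prod_{i=1}^{N/2}(x^2+z_i)$ with all $z_i>0$. Hence $N_m/2$ is distributed as a sum of independent Bernoulli variables with means $x^2/(x^2+z_i)$, and $R=\sum_i1/z_i$. Its mean and central moments obey
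$$\nu\le Rx^2,\qquad\mu_2\le\nu,\qquad\mu_4\le3\mu_2^2+\mu_2\le4(1+\nu)^2. \tag{S1}$$

On a bipartite lattice we also have the known bounds [S4, S5]
$$\rho\le x,\qquad R\le N^2. \tag{S2}$$
To see the first, let $a,b$ be neighbours, with $a$ a monomer of $X$ and $b$ a monomer of $Y$. Swap the component containing $a$, if there is one. It could contain $b$ only as the end of a path of even length, which is impossible. Afterwards both vertices are monomers of $Y$. The map is injective, so
$$\rho^2\le\pi(a,b\text{ are monomers})=x^2\pi(ab\in M)\le x^2.$$
At $x=1/N$ this gives $\pi(N_m>0)\le\nu\le1/2$. Therefore $Rx^2=\pi(N_m=2)/\pi(N_m=0)\le1$.

For any connected transitive lattice with a covering, $R=O(N^3)$ [S4]. Removing one dimer from each covering shows that $R\ge N/2$.

### B. Moving monomers along paths

For a monomer $a$ of $M$ and a neighbour $b$, form $M^{ab}$ by removing any dimer at $b$ and placing one on $ab$. For real $f$, Eq. (3) gives
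$$\mathcal D(f):=\sum_M\pi(M)\sum_{(a,b)}\big[f(M^{ab})-f(M)\big]^2\le2\langle f\psi_x|H_x|f\psi_x\rangle. \tag{S3}$$
Indeed, $\mathcal D$ counts each dimer addition and each unordered slide twice, whereas $H_x$ gives them weights 3 and 1.

We use the path encoding of Jerrum and Sinclair [14]. Let $\Gamma=(v_0,v_1,\dots)$ be a path component of $X\oplus Y$ that starts at a monomer of $X$. The moves with $(a,b)=(v_{2i},v_{2i+1})$, for $i=0,1,\dots$, turn $X$ into $X\oplus\Gamma$. There is one move for each $Y$-dimer of $\Gamma$. Before move $i$, the configuration is $M=X\oplus(v_0,\dots,v_{2i})$. Define
$$W=Y\oplus(v_0,\dots,v_{2i+1}).$$
This is an allowed configuration with a monomer at $b$, and
$$\pi(X)\pi(Y)=x^{-2}\pi(M)\pi(W). \tag{S4}$$

The set $M\oplus W$ is $X\oplus Y$ with the link $ab$ deleted. Its component at $a$ is $(v_0,\dots,v_{2i})$, so $(M,a,b,W)$ determines $(X,Y,\Gamma)$. Summing over $W$, the total weight of the paths that use a given move is at most $\rho x^{-2}\pi(M)$.

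### C. Proof of Eq. (6)

Write ${\rm Cov}(f,n)=\mathbb E\,f(X)[n(X)-n(Y)]$. Only paths of odd length contribute to $n(X)-n(Y)$. A path contributes $-1$ if both ends are monomers of $X$, and $+1$ otherwise. Swapping exchanges the two types, so
$${\rm Cov}(f,n)=\mathbb E\sum_\Gamma\big[f(X\oplus\Gamma)-f(X)\big],$$
where the sum runs over paths with both ends monomers of $X$.

Split each difference into moves. For any $X,Y$ there are at most $N/2$ moves in total. The Cauchy-Schwarz inequality and Sec. II B give
$${\rm Cov}(f,n)^2\le\frac N2\,\frac\rho{x^2}\,\mathcal D(f)\le\frac{N\rho}{x^2}\langle f\psi_x|H_x|f\psi_x\rangle.$$
Since ${\rm Cov}(f,n)=\langle f\psi_x|\phi_x\rangle$, choosing $f\psi_x=H_x^{-1}\phi_x$ proves Eq. (6). The inverse is taken on the complement of $\psi_x$.

### D. A gap independent of the volume

Gap bounds of this kind are known for the Jerrum-Sinclair chain [S6]. We include a proof to fix the dependence on $x$. It is needed only for Result 3.

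**Lemma 3.** *On a bipartite transitive lattice, the gap of $h_\theta$ is at least $c\min(1,x^5)$.*

*Proof.* Condition on the union of $X$ and $Y$, counted with multiplicity. The conditional mean of $f(X)$ equals that of $[f(X)+f(Y)]/2$, so its variance is at most $\frac12{\rm Var}f$. Hence ${\rm Var}f$ is at most twice the mean conditional variance.

Given the union, the components are assigned by independent fair coins. The Efron-Stein inequality yields
$${\rm Var}f\le\tfrac12\,\mathbb E\sum_\Gamma\big[f(X\oplus\Gamma)-f(X)\big]^2.$$
By swapping, we may drop paths with no end at a monomer of $X$, at the cost of a factor 2.

Treat the remaining paths as in Sec. II B. For a cycle, first delete one of its $X$-dimers, $ab$, and then treat the resulting path in the same way. The deletion is the reverse of a move from $M=X\setminus\{ab\}$, and has weight $x^{-2}\pi(M)\pi(W)$ with $W=Y$. The later moves have weight $x^{-4}\pi(M)\pi(W)$. Each of these encodings is injective, since the ends of the path identify the deleted link.

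The Cauchy-Schwarz inequality costs a factor equal to the number of moves. This is at most $2+l_a+l_b$, where $l_v$ is the length of the component of $M\oplus W$ at $v$. For the deletion it is at most $1+l_a$.

Fix $M$ and explore these paths by revealing the $W$-partner of one vertex at a time. The unrevealed part of $W$ is a monomer-dimer ensemble on a subgraph. On any subgraph, with subscripts denoting deleted vertices,
$$Z=xZ_v+\sum_{w\sim v}Z_{vw}\le(x+q/x)Z_v.$$
Each query therefore finds a monomer, which ends the path, with probability at least $(1+q/x^2)^{-1}$. The mean of $l_a$ is thus at most $C(1+x^{-2})$. The same holds for $l_a+l_b$ conditional on $b$ being a monomer of $W$.

Summing over $W$ gives
$${\rm Var}f\le C(1+x^{-2})\big[x^{-2}+\rho(x^{-2}+x^{-4})\big]\mathcal D(f).$$
Now use $\rho\le\min(1,x)$, Eq. (S3) and $h_\theta=H_x/(1+x^2)$. ∎

## III. Proof of Result 2

**Schedule.** In the bipartite case set $\bar R=N^2$ and $\bar\nu(x)=\min(N/2,\,Nx/2,\,\bar Rx^2)$. Otherwise set $\bar R=R$ and omit the middle entry. In both cases $\nu\le\bar\nu$. Define
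$$\delta=\frac\varepsilon{10},\qquad x_0=\frac{\sqrt{qN}}\delta,\qquad x_*=\frac\delta{\sqrt{2\bar R}},\qquad\lambda=1+\ln\frac{x_0}{x_*}.$$
For $j\ge1$, put
$$\eta_j=\frac\delta{\lambda[1+\bar\nu(x_{j-1})]},\qquad x_j=x_{j-1}e^{-\eta_j},\qquad\tau_j=\frac{4\lambda^2}{\delta^2}(1+x_j^{-2})\,\bar\nu(x_j).$$
Stop at the first index $p$ with $x_p\le x_*$, so that $\sum_j\eta_j\le\lambda$. At step $j$, evolve under $h_j=H_{x_j}/(1+x_j^2)$ for an independent time drawn uniformly from $[0,\tau_j]$. Call the total evolution $U$.

**One step.** The averaged evolution $\Phi_j=\tau_j^{-1}\int_0^{\tau_j}e^{-ith_j}dt$ is a contraction that fixes $\psi_{x_j}$. At energy $E>0$, the squared modulus of its eigenvalue is at most $2/(\tau_jE)$.

Let dots denote derivatives with respect to $\ln x$. Then
$$\dot\psi=-\phi_x,\qquad\ddot\psi=\big[(n-\langle n\rangle)^2-2\mu_2\big]\psi.$$
Equation (S1) gives $\|\ddot\psi\|=\sqrt{\mu_4}\le2(1+\bar\nu)$. Equation (6) gives
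$$\|\Phi_j\dot\psi_{x_j}\|^2\le\frac4{\tau_j}(1+x_j^{-2})\,\bar\nu(x_j)=\frac{\delta^2}{\lambda^2}.$$
Since $\bar\nu$ is non-decreasing, Taylor's theorem yields
$$\|\Phi_j\psi_{x_{j-1}}-\psi_{x_j}\|\le\frac{\eta_j\delta}\lambda+\eta_j^2[1+\bar\nu(x_{j-1})]=\frac{2\eta_j\delta}\lambda.$$
These errors sum to at most $2\delta$.

**Endpoints.** Each link is occupied with probability at most $x^{-2}$. Therefore
$$\|\psi_{x_0}-|0\rangle\|^2\le2\langle n\rangle\le\frac{qN}{x_0^2}=\delta^2,\qquad\|\psi_{x_p}-\Psi_{\rm RK}\|^2\le2\nu(x_p)\le\delta^2.$$

By independence, $\mathbb E\,U=\Phi_p\cdots\Phi_1$. Hence $\mathbb E\,{\rm Re}\langle\Psi_{\rm RK}|U|0\rangle\ge1-4\delta$. Replacing $U$ by a drive costs a further $\delta$. Since $1-|z|^2\le2(1-{\rm Re}\,z)$, the mean infidelity is at most $10\delta=\varepsilon$.

**Duration.** Because $\eta_j\le0.1$, we have $\bar\nu(x_{j-1})\le2\bar\nu(x_j)$. Inserting the definition of $\eta_j$ gives
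$$T_{\rm eff}:=\sum_j\tau_j\le\frac{8\lambda^4}{\delta^3}\,\sup_x\,(1+\bar\nu)(1+x^{-2})\bar\nu.$$
Expanding the product shows that the supremum is at most $2N^2$ in the bipartite case. Otherwise it is at most $2NR=O(N^4)$. Lemma 2 with large $k$ now proves Result 2. ∎

To use only the sinusoid (4), fill each hold time with an integer number of periods, reducing $u$ for that hold as necessary. The total error is at most $CNT_{\rm eff}u$, and there are $p\le T_{\rm eff}$ holds. The duration is then at most $CN^2T_{\rm eff}^3/\delta^2$. In the bipartite case this is $O(N^8\varepsilon^{-11}\lambda^{12})$.

## IV. Proof of Result 3

We use the Lieb-Robinson bound in the following form [S7]. Let $O$ act on a box of side $\ell$ and evolve under a local, possibly time-dependent Hamiltonian. Dropping all terms farther than $r$ from the box changes $O(t)$ by at most
$$C\|O\|\,\ell^d\,e^{v_0|t|-r}, \tag{S5}$$
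where $v_0$ is independent of the volume.

### A. Adiabatic ramp

**Lemma 4.** *On a hypercubic torus of even side, for $x,\delta\in(0,1)$ and $\gamma'>0$, a drive of duration at most $C_{\gamma'}\,x^{-5(d+2)}[N/(x\delta)]^{\gamma'}$ prepares $\psi_x$ within $\delta$ in norm, up to a phase.*

*Proof.* We follow the dressing construction of Bachmann, De Roeck and Fraas [S8] and track its dependence on the gap.

Let $\theta(s)$ increase smoothly from $0$ to ${\rm arccot}\,x$ on $[0,1]$ and be constant near both ends. Then $h(s)=h_{\theta(s)}$ has gap at least $\Delta=cx^5\le1$. Let $\psi(s)$ be its ground state and $Q=1-|\psi\rangle\langle\psi|$. Primes on operators and states denote $s$-derivatives.

*Filter.* Let $g$ be the $\Lambda$-fold convolution of the uniform density on $[-e/\Delta,e/\Delta]$. It is supported on $|t|\le\tau=e\Lambda/\Delta$. Its Fourier transform has modulus at most $e^{-\Lambda}$ at energies of at least $\Delta$.

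Say that $O=\sum_vO_v(s)$ has *size* $w$ if each $O_v$ acts within distance $C\tau$ of $v$ and $\|\partial_s^rO_v\|\le C_rw\tau^{(d+1)r}$ for all $r$. A derivative multiplies the size by $\tau^{d+1}$. A commutator of operators of sizes $w_1,w_2$ has size $w_1w_2\tau^d$.

Let $O_v(t)$ be $O_v$ evolved under the terms of $h(s)$ in a ball that contains its support with margin $(v_0+1)\tau$. Define
$$I(O)=\sum_v\int dt\,g(t)\int_0^tdt_1\,O_v(t_1),\qquad D(O)=\sum_v\int dt\,g(t)\,O_v(t)-O.$$
The ball contains $O(\tau^d)$ terms and $|t|\le\tau$. By Duhamel's formula, $I(O)$ therefore has size $w\tau$ and $D(O)$ has size $w$.

Write $\simeq$ for equality up to $e^{-\Lambda}$ times a polynomial in $N$ and $\tau$. Equation (S5) lets us restore the full Hamiltonian in $O_v(t)$, so
$$i[h,I(O)]\simeq D(O),\qquad Q\,[O+D(O)]\,\psi\simeq0. \tag{S6}$$
Since $h\psi=0$, these imply $QI(O)\psi\simeq ih^{-1}QO\psi$. Put $B_1=I(h')$. From $h'\psi=-h\psi'$ and $\psi'\perp\psi$ we obtain
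$$QD(B_1)\psi\simeq-QB_1\psi\simeq i\psi'. \tag{S7}$$

*Dressing.* Let $\alpha=1/T_{\rm eff}$ and $A=\sum_{j=1}^k\alpha^jI(B_j)$, with Hermitian $B_j$ to be chosen. If $i\alpha\Psi'=h\Psi$, then $e^{-iA}\Psi$ evolves under
$$\tilde h=h+\int_0^1dy\;e^{-iyA}\big(i[h,A]+\alpha A'\big)e^{iyA}.$$
Replace $i[h,A]$ by $\sum_j\alpha^jD(B_j)$ and expand in nested commutators. The coefficient of $\alpha$ is $D(B_1)$. For $2\le j\le k$, the coefficient of $\alpha^j$ is $D(B_j)$ plus terms built from $B_1,\dots,B_{j-1}$. Define $B_j$ as the sum of those terms. By Eq. (S6), that order then produces no excitation, up to $\simeq$.

Put $\beta=\tau^{d+2}$. By induction, $B_j$ and every term of order $\alpha^j$ have size $\beta^j\tau^{-d-1}$:

- $B_1$ has size $\tau=\beta\tau^{-d-1}$.
- Commuting with $I(B_j)$ multiplies a size by $\beta^j$.
- $I(B_j)'$ has size $\beta^{j+1}\tau^{-d-1}$.

The Taylor remainder of a unitary conjugation is bounded by the norm of the next nested commutator. For $\alpha\beta\le1$, Eqs. (S6) and (S7) therefore give
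$$\|Q\tilde h\psi-i\alpha\psi'\|\le C_kN(\alpha\beta)^{k+1}+C_k(N\tau)^{C_k}e^{-\Lambda}.$$

The component of $\tilde h\psi$ along $\psi$ changes only the phase. Also, $A=0$ at both ends, where $h$ is constant. By Duhamel's formula, the final error is at most $\alpha^{-1}$ times the right side.

Choose $\Lambda=\lceil C'_k\ln[N/(\Delta\delta)]\rceil$ and $T_{\rm eff}=C'_k\beta(N\beta/\delta)^{1/k}$, with $C'_k$ large. The error is then at most $\delta/2$. Apply Lemma 2 with error $\delta/2$ and take $k$ large. ∎

### B. Removing the dependence on the volume

Set $x=\varepsilon/(4\ell^d)$ and $\delta=\varepsilon/8\ge x$. Given the occupation of all links that are not interior to $\mathcal B$, all completions covering $\mathcal B$ have the same number of dimers. Their amplitudes in $\psi_x$ are equal, so
$$\langle\psi_x|\Pi_{\mathcal B}|\psi_x\rangle=\pi(\text{no monomer in }\mathcal B)\ge1-\ell^d\rho\ge1-\varepsilon/4.$$

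Let $L_0$ be the smallest even integer above $C'x^{-5(d+2)-\gamma}$. Apply Lemma 4 on the torus of side $L_0$. For small $\gamma'$ and large $C'$, the drive has duration $T\le L_0/(8v_0)$. On this torus it achieves $\langle\Pi_{\mathcal B}\rangle\ge1-\varepsilon/2$.

Now run the same drive on any lattice that agrees with this torus within distance $L_0/4$ of the box. The initial product states agree there. By Eq. (S5), expectation values of unit-norm observables on the box differ by at most $C\ell^de^{-L_0/8}\le\varepsilon/4$. This proves the upper bound. ∎

### C. Lower bound

We use a parity obstruction in the spirit of Lieb, Schultz and Mattis [S9]. Run the drive on the torus of side $2\ell-1$. It has an odd number of vertices, so every configuration contains a monomer. It is covered by $2^d$ boxes of side $\ell$. By translation invariance, each box contains a monomer with probability at least $2^{-d}$.

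For large $\ell$, the neighbourhood of width $\ell/3$ around a box is the same on every larger torus. There, Eq. (S5) gives
$$1-\langle\Pi_{\mathcal B}\rangle\ge2^{-d}-C\ell^de^{v_0T-\ell/3}.$$
The left side can be at most $2^{-d-1}$ only if $T\ge c\ell$. ∎

### D. Convergence on the square lattice

Fix $\ell$ and let $\varepsilon\to0$ in Sec. IV B, so that $x\to0$ and $L_0\to\infty$. Every limit point of $\pi$ is translation invariant and, by Eq. (S2), supported on dimer coverings.

The entropy of $\pi$ is $\ln Z(x)-\langle N_m\rangle\ln x\ge\ln Z(0)$. By subadditivity, every limit point has entropy per vertex at least $\lim N^{-1}\ln Z(0)$. This is the maximal entropy of square-lattice coverings [S10], and exactly one translation-invariant measure attains it [S11]. Hence $\pi$ converges to that measure, which defines the infinite-plane RK state.

Because $\langle\Pi_{\mathcal B}\rangle\to1$, the prepared state on the interior links approaches $\sum_b\pi(b)|{\rm RK}_b\rangle\langle{\rm RK}_b|$. Its full density matrix therefore converges to that of the RK state.

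## Supplementary references

- [S1] A. M. Childs, Y. Su, M. C. Tran, N. Wiebe and S. Zhu, Phys. Rev. X **11**, 011020 (2021).
- [S2] A. M. Childs and N. Wiebe, J. Math. Phys. **54**, 062202 (2013).
- [S3] O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. **25**, 190 (1972).
- [S4] C. Kenyon, D. Randall and A. Sinclair, J. Stat. Phys. **83**, 637 (1996).
- [S5] P. Csikvári, arXiv:1407.5409.
- [S6] X. Chen, W. Feng, Z. Ju, T. Miao, Y. Yin and X. Zhang, arXiv:2504.02740.
- [S7] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. **60**, 061101 (2019).
- [S8] S. Bachmann, W. De Roeck and M. Fraas, Commun. Math. Phys. **361**, 997 (2018).
- [S9] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961).
- [S10] P. W. Kasteleyn, Physica **27**, 1209 (1961); H. Cohn, R. Kenyon and J. Propp, J. Amer. Math. Soc. **14**, 297 (2001).
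- [S11] R. Burton and R. Pemantle, Ann. Probab. **21**, 1329 (1993); S. Sheffield, *Random Surfaces*, Astérisque **304** (2005).
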